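\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}
\newtheorem{defi}{Definition}
\newtheorem{lema}{Lemma}
\newtheorem{rema}{Remark}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\bigskip\begin{center}#1\end{center}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE Really perverse solutions of the $N$-body problem\\[2mm]
exist for every large $N$ and for no $N\le 5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent ABSTRACT. A motion of $N$ bodies is really perverse if it obeys Newton's equations for two different systems of masses with equal sums and a common center of mass. We construct planar periodic examples with positive masses for every $N\ge477$. In space the same construction works for every $N\ge22$, whereas the known range was $27\le N\le55$. We also prove that there is no example with five bodies.

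\head{THE PROBLEM AND MOTIVATIONS}

The following notion was introduced by Chenciner \cite{C}. Throughout the paper, masses are strictly positive.

\begin{defi}
A solution of the Newtonian $N$-body problem is {\rm really perverse} if it is a solution for two distinct systems of masses having the same sum and the same center of mass.
\end{defi}

A choreography with unequal masses would be such a solution \cite{C2}. More basically, the notion measures how far a motion determines the masses which produce it.

\begin{ques}
For which $N$ does a really perverse solution exist?
\end{ques}

In the plane there is none for $N\le4$ \cite{C}. Bang, Chenciner and Sim\'o \cite{BCS} found relative equilibria made of a central body and several concentric regular $n$-gons. For $n\ge237$ they obtain $N=2n+1$, by a partly numerical argument, and $N=3n+1$, by an analytical one. They also quote the value $474$, reached by letting the central mass vanish. This can be done for only one of the two systems of masses (Remark \ref{r474}), so that with our convention their least value is $475$. In all these configurations $N-1$ is composite, and the least even $N$ is $712$.

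In space, Shibayama \cite{S} used a regular polygon with three bodies on its axis. With the help of interval arithmetic he obtained examples for $27\le N\le55$.

\head{STATEMENT OF RESULTS}

\begin{theo}\label{t1}
For $N=475$ and for every $N\ge477$, the planar $N$-body problem has a really perverse relative equilibrium.
\end{theo}

\begin{theo}\label{t2}
For every $N\ge22$ there is a central configuration of $N$ bodies, spanning $\Rset^3$, whose homothetic motions are really perverse.
\end{theo}

\begin{theo}\label{t3}
If $N\le5$, the $N$-body problem has no really perverse solution, whatever the dimension.
\end{theo}

No proof requires a computer. The odd values of $N$ in Theorem \ref{t1} are those of \cite{BCS}; what is new is that all even values from $478$ on occur. We do not lower the least planar example, and the planar cases $6\le N\le474$ and $N=476$ remain open.

Except for $N=475$ and $477$, our configurations consist of
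\begin{itemize}
\item[1)] a {\em chain} of bodies on a line, at or near the points $\cot(\pi j/k)$,
\item[2)] a {\em belt} around the chain, which in the plane is just two bodies,
\item[3)] a distant heavy {\em frame}, whose tidal force makes the whole configuration central.
\end{itemize}
In the plane, the chain and the belt come from a regular $k$-gon by an inversion centered at a vertex, the belt being the image of the center and of the point at infinity. This is why the threshold $473$ of \cite{BCS} appears again.

The reduction to linear equations by symmetry follows \cite{BCS}. The chain extends the three axial bodies of \cite{S}. Tight clusters inside a larger central configuration were studied by Moeckel \cite{M}.

\head{THE EQUATIONS}

Let $r_{ij}=|q_i-q_j|$. We call a nonzero vector $\mu\in\Rset^N$ {\em neutral} for the configuration $q$ if
\begin{equation}\label{neutral}
\sum_j\mu_j=0,\qquad \sum_j\mu_jq_j=0,\qquad
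\sum_{j\ne i}\mu_j\frac{q_j-q_i}{r_{ij}^3}=0\quad\text{for all }i.
\end{equation}
Its entries, which have both signs, will be called {\em charges}. Along a really perverse solution, the difference of the two systems of masses is neutral at each instant.

Conversely, suppose that $q$ is central for positive masses $m$, normalized so that the attraction at each $q_i$ is $-q_i$. If $\mu$ is neutral, then $q$ is also central for $m+s\mu$, and these masses are positive for small $s$. The homographic motions of $q$, in particular the relative equilibrium when $q$ is planar, are then really perverse. We shall say that $q$ itself is really perverse.

A unit mass shared equally among the vertices of a regular $n$-gon of radius $1$ produces at each vertex the attraction
$$h_n=\frac1{4n}\sum_{l=1}^{n-1}\frac1{\sin(\pi l/n)}.$$
In \cite{BCS} this number is written $1+\delta_n$. With $\gamma$ Euler's constant, one has (see \cite{K}; the underlying expansion is Watson's)
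\begin{equation}\label{watson}
0<\frac1{2\pi}\Big(\gamma+\log\frac{2n}\pi\Big)-h_n<\frac{\pi}{144n^2}.
\end{equation}
Hence $h_n$ increases with $n$, starting from $h_2=1/8$, and
\begin{equation}\label{values}
h_6h_{12}>\tfrac18,\qquad h_8h_{10}>\tfrac18,\qquad 1.0002<h_{473}<1.0003.
\end{equation}

A {\em chain} is a set of points $x_1>\dots>x_{k-1}$ of the first axis of $\Rset^d$ with $x_{k-j}=-x_j$. It contains the origin exactly when $k$ is even. A vector $v$ is {\em even} if $v_{k-j}=v_j$ and {\em odd} if $v_{k-j}=-v_j$. Put
$$(Kv)_i=\sum_{j\ne i}v_j\frac{x_i-x_j}{|x_i-x_j|^3}.$$
The chain is {\em regular} if, for every odd $f$, the equation $Kv=f$ has a unique even solution; when $k$ is even, it is understood that an arbitrary value of $\sum v_j$ is prescribed as well. The chain is {\em positive} if $Km=x$ has an even solution with positive entries.

The {\em belt} is a regular $n$-gon of radius $y$, centered at the origin and orthogonal to the axis. The frame will contain a regular $\nu$-gon. We use the three choices
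$$(d,n,\nu)=(2,2,2),\quad(3,6,3),\quad(3,8,4).$$
Give the belt the total charge $-1$, equally shared. Even charges $\mu$ keep the chain in equilibrium if
\begin{equation}\label{chain}
K\mu=f(y),\qquad f_j(y)=\frac{x_j}{(x_j^2+y^2)^{3/2}}.
\end{equation}
The remaining conditions in (\ref{neutral}) are then $T=F=0$, where
$$T=\sum_j\mu_j-1,\qquad F=\sum_j\frac{\mu_jy^3}{(x_j^2+y^2)^{3/2}}-h_n .$$

\begin{defi}
A {\rm transverse family} consists of a compact rectangle $\Pi$ of parameters $(\xi,y)$, with $y>0$, and of regular chains $x(\xi)$ with positive even solutions $m(\xi)$ of $Km=x$, both continuous in $\xi$, subject to the following condition. Let $\mu(\xi,y)$ be the even solution of (\ref{chain}), with sum $1+\xi$ if $k$ is even. Then $T$ has opposite strict signs on the two sides $\xi={\rm const}$ of $\Pi$, and $F$ has opposite strict signs on the two sides $y={\rm const}$.
\end{defi}

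\head{THE FRAME}

\begin{prop}\label{pframe}
A transverse family of chains of $k-1$ bodies gives a really perverse central configuration of $k+1+n+\nu$ bodies which spans $\Rset^d$.
\end{prop}

\noindent{\bf Proof.} Add two bodies on the axis, at $\pm R\cos\varphi$, and a regular $\nu$-gon of radius $R\sin\varphi$ whose vertices lie on rays through vertices of the belt. Masses and charges are taken constant on the orbits of the symmetry group. The stabilizer of a body other than the origin fixes only the line through that body. So the forces are radial, each such orbit gives one scalar equation, and the center of mass is the origin.

If $d=3$ the belt consists of two orbits, and we replace their equations by the mean and the difference. The belt contributes to the mean $h_n/y^2$ times its total mass. It contributes to the difference $2(h_\nu-h_n)/y^2\ne0$ times the difference of the masses of the two orbits. The chain does not contribute to the difference. For $d=2$ and $d=3$ alike, we call the mean equation the {\em belt equation}.

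\step{1) The frame alone.} Let the axial pair and the $\nu$-gon have total masses $XR^3\cos^3\varphi$ and $YR^3\sin^3\varphi$. They form a central configuration if
\begin{equation}\label{XY}
X/8+Y\sin^3\varphi=1,\qquad X\cos^3\varphi+h_\nu Y=1.
\end{equation}
On the interval $I$ where $\sin^3\varphi>h_\nu$ and $\cos^3\varphi>1/8$, this system has a unique solution, and it is positive. At the left end of $I$ one has $(X,Y)=(0,1/h_\nu)$. At the right end, $\varphi=\pi/3$, one has $(X,Y)=(8,0)$.

As $R\to\infty$, the attraction of the frame plus the centrifugal term converges on bounded sets to a linear field. Its coefficients along the axis and across it are
$$A=1+2X-Y,\qquad B=1-X+\tau Y,$$
with $\tau=2$ if $d=2$ and $\tau=1/2$ if $d=3$. At the left end of $I$, $A<0$. At the right end, $A=17$ and $B=-7$. Wherever $A=0$, we have $B=1-X+\tau(1+2X)>0$.

The function $C=\sum_jm_j(\xi)(x_j^2+y^2)^{-3/2}$ is positive and bounded on $\Pi$. Take $\varphi_0$ slightly larger than the last zero of $A$ in $I$, and $\varphi_1$ slightly smaller than $\pi/3$. Then $A>0$ on $[\varphi_0,\varphi_1]$ and, for all points of $\Pi$,
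\begin{equation}\label{signE}
B-AC>0\ \text{ at }\varphi_0,\qquad B-AC<0\ \text{ at }\varphi_1.
\end{equation}
All limits below are uniform on the box $\Pi\times[\varphi_0,\varphi_1]$.

\step{2) The masses.} Give the belt a small total mass $\eta>0$. If $k$ is even, give the chain the total mass $A\sum m_j(\xi)$. Impose all the equations of a central configuration except the belt equation, dividing those of the frame by the radius of their orbit. This is a square linear system in $X$, $Y$, the masses $m'$ of the chain and, if $d=3$, the difference of masses in the belt.

As $R\to\infty$ it converges to the system formed by (\ref{XY}), by
$$Km'=Ax-\eta f(y),$$
and by the equality of the masses of the belt. The limit system is block triangular and invertible, and $m'=Am(\xi)+O(\eta)$. The defect in the belt equation, divided by $y$, tends to
$$B-\sum_j\frac{m'_j}{(x_j^2+y^2)^{3/2}}-\frac{h_n\eta}{y^3}=B-AC+O(\eta).$$
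Fix $\eta$ small. For large $R$ all the masses are then positive and continuous on the box, and the defect $\widetilde E$ has the signs (\ref{signE}).

\step{3) The charges.} Give the belt the total charge $-1$ and, if $k$ is even, the chain the total charge $1+\xi$. Let $e_1,e_2$ be the total charges of the two orbits of the frame, and $\widetilde T$ the sum of all the charges. Impose the equilibrium of the chain and, if $d=3$, the difference equation of the belt. For each orbit of the frame, impose
$$(\text{radius})^2\times(\text{inward attraction})=\widetilde T.$$
This is the equilibrium equation when $\widetilde T=0$.

As $R\to\infty$, this linear system converges to (\ref{chain}), the equality of the charges of the belt, and
$$\tfrac78e_1+(1-\cos^3\varphi)e_2=0,\qquad(1-\sin^3\varphi)e_1+(1-h_\nu)e_2=0.$$
The determinant of the last two equations is positive on $I$. So for large $R$ the charges are uniquely determined and continuous, and $e_1,e_2\to0$. Therefore $\widetilde T\to T$, and the defect $\widetilde F$ in the belt equation, multiplied by $y^2$, tends to $F$.

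\step{4) Conclusion.} For large $R$, the functions $\widetilde T,\widetilde F,\widetilde E$ have opposite signs on the three respective pairs of opposite faces of the box. By the Poincar\'e--Miranda theorem they have a common zero. There the configuration is central for positive masses and carries a neutral vector. \qed

\head{SOME PROPERTIES OF THE COTANGENT CHAIN}

Let $k\ge4$, $\theta_j=\pi j/k$ and $x_j=\cot\theta_j$. In this section $p$ and $p'$ denote odd integers. Given an even $v$, put $u_j=v_j\sin^2\theta_j$, and extend $u$ by $u_0=0$ and $u_{j+k}=-u_j$. Since $x_i-x_j=\sin(\theta_j-\theta_i)/(\sin\theta_i\sin\theta_j)$, we have
\begin{equation}\label{conv}
(Kv)_i=\sin^2\theta_i\,(Lu)_i,\qquad \sum_jv_j=(Lu)_0,\qquad
\text{where }\ (Lu)_i=\sum_{l=1}^{k-1}\frac{u_{i+l}}{\sin^2\theta_l}.
\end{equation}
The change $l\to k-l$ shows that $\sum_l\cos(p\theta_l)/\sin^2\theta_l=0$. Hence
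\begin{equation}\label{diag}
L(\sin p\theta)=c_p\cos p\theta,\qquad c_p=\sum_{l=1}^{k-1}\frac{\sin p\theta_l}{\sin^2\theta_l}.
\end{equation}
Here $c_1=4kh_k$, $c_{-p}=c_{2k-p}=-c_p$, and
\begin{equation}\label{second}
c_{p+2}-2c_p+c_{p-2}=-4\sum_l\sin p\theta_l=-4\cot\frac{p\pi}{2k}.
\end{equation}
The piecewise linear interpolation of $c_p$ is thus concave on $[1,k]$, positive at $1$ and zero at $k$. In particular
\begin{equation}\label{cp}
c_{p'}\ge c_p\,\frac{k-p'}{k-p}>0\qquad\text{for }1\le p\le p'<k.
\end{equation}

\begin{lema}\label{lcot}
The cotangent chain is regular and positive. If $k$ is odd, the even solution of $Kv=f$ satisfies
\begin{equation}\label{alt}
\sum_jv_j=-\sum_{j=1}^{k-1}(-1)^j\frac{f_j}{\sin^2\theta_j}.
\end{equation}
\end{lema}

\noindent{\bf Proof.} The vectors $\sin p\theta$, $1\le p<k$, are an orthogonal basis of the even vectors. The vectors $\cos p\theta$, $1\le p\le k$, are an orthogonal basis of the space of $(g_0,\dots,g_{k-1})$ with $g_0$ arbitrary and the rest odd. For $p<k$ all these vectors have squared norm $k/2$.

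By (\ref{diag}) and (\ref{cp}), $L$ is bijective when $k$ is even. When $k$ is odd it is injective, and its range is the orthogonal complement of $\cos k\theta_j=(-1)^j$. With (\ref{conv}), this gives regularity and (\ref{alt}).

For positivity let $g_j=\cos\theta_j/\sin^3\theta_j$ and $\hat g_p=\sum_{j=1}^{k-1}g_j\cos p\theta_j$. Then
$$\hat g_p-\hat g_{p+2}=\sum_j\frac{2\sin((p+1)\theta_j)\cos\theta_j}{\sin^2\theta_j}=c_p+c_{p+2}.$$
The numbers $\Gamma_p=c_p+2\sum_{p<p'<k}c_{p'}$, $1\le p\le k$, have the same differences. So $\Gamma_p-\hat g_p$ is a constant, which we take as $g_0$. If $k$ is odd, $\Gamma_k=0$. It follows that $g=Lu$ with
$$u=\frac2k\sum_{p<k}\alpha_p\sin p\theta,\qquad
\alpha_p=\frac{\Gamma_p}{c_p}=1+2\sum_{p<p'<k}\frac{c_{p'}}{c_p},$$
and $m_j=u_j/\sin^2\theta_j$ solves $Km=x$.

A positive concave sequence is log-concave, so each ratio $c_{p+2l}/c_p$ is nonincreasing in $p$. Hence $\alpha_p$ is strictly decreasing. Now use Abel summation, as in Fej\'er's classical positivity argument, with
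$$\sin\theta+\sin3\theta+\dots+\sin p\theta=\frac{\sin^2((p+1)\theta/2)}{\sin\theta}\ge0 .$$
This gives
\begin{equation}\label{abel}
m_j\ge u_j\ge\frac2k(\alpha_1-\alpha_3)\sin\theta_j>0.
\end{equation}
\qed

\begin{lema}\label{ly1}
For the cotangent chain and $y=1$, the charges $\mu_j=1/(c_1\sin\theta_j)$ solve (\ref{chain}) and give
$$T=0,\qquad F=\frac1{8h_k}-h_n.$$
\end{lema}

\noindent{\bf Proof.} We have $f_j(1)=\sin^2\theta_j\cos\theta_j$. So (\ref{chain}) and $T=0$ are the case $p=1$ of (\ref{diag}). Finally $F+h_n=\sum\sin^2\theta_j/c_1=k/(2c_1)$. \qed

\head{STUDY OF THE CASE OF EVEN $k$}

\begin{prop}\label{peven}
If $k$ is even and $h_nh_k>1/8$, there is a really perverse central configuration of $k+1+n+\nu$ bodies spanning $\Rset^d$.
\end{prop}

\noindent{\bf Proof.} Take the cotangent chain for all $\xi$, so that $T=\xi$. By Lemma \ref{ly1}, $F(0,1)<0$. As $y\to\infty$, $f(y)$ tends to $0$, so $\mu(0,y)$ stays bounded, with sum $1$. Hence $F(0,y)\to1-h_n>0$. A rectangle $[-\xi_0,\xi_0]\times[1,y_1]$, with $y_1$ large and then $\xi_0$ small, gives a transverse family. \qed

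\medskip

By (\ref{values}), Proposition \ref{peven} applies in the following cases.
\begin{itemize}
\item $(d,n,\nu)=(3,6,3)$ and $k\ge12$ give all even $N=k+10\ge22$.
\item $(d,n,\nu)=(3,8,4)$ and $k\ge10$ give all odd $N=k+13\ge23$.
\item $(d,n,\nu)=(2,2,2)$ and $k\ge474$ give all odd $N=k+5\ge479$.
\end{itemize}
The first two cases prove Theorem \ref{t2}.

\head{STUDY OF THE CASE OF ODD $k$}

Now $(d,n,\nu)=(2,2,2)$. There is no body at the origin, and $T$ can no longer be prescribed. However, $T$ turns out to be exponentially small, and it can be cancelled by moving the two innermost bodies.

\begin{prop}\label{podd}
For every even $N\ge478$ there is a really perverse planar central configuration of $N$ bodies.
\end{prop}

\noindent{\bf Proof.} Let first $k=473$. Define $x(\xi)$ from the cotangent chain by replacing $x_{236}$ with $x_{236}+\xi$ and $x_{237}$ with $x_{237}-\xi$. We show that the family is transverse on
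$$|\xi|\le\xi_0=10^{-80},\qquad 1\le y\le 11/9.$$
Norms are maximum norms, and primes denote derivatives in $\xi$. By (\ref{values}) and (\ref{second}), $1892<c_1<1893$ and $c_3=3c_1-4\cot(\pi/946)$. Hence $0.42<c_1/c_3<1$. By (\ref{cp}), $c_p\ge8$ for $1\le p<k$.

\step{1) Rough bounds.} Let $\xi=0$, and let $f$ be odd with $\|f\|\le1$. Since $\sin\theta_j\ge2/k$, the numbers $g_j=f_j/\sin^2\theta_j$ are at most $k^2/4$ in absolute value. By (\ref{alt}), $|g_0|\le k^3/4$. The coefficients of $g$ in the basis $\cos p\theta$ are then at most $k^2$, so that $\|L^{-1}g\|\le k^3/16$. Thus, from odd to even vectors,
$$\|K^{-1}\|\le k^5/64<10^{12}.$$

For $|\xi|\le\xi_0$ the mutual distances in the chain exceed $1/160$, whence $\|K'\|\le10^{10}$ and $\|K''\|\le10^{13}$. So the chains are regular, with $\|K^{-1}\|\le2\cdot10^{12}$. The vectors $x$ and $f(y)$ and their first two derivatives have norms at most $200$. Differentiating $Kv=x$ or $Kv=f(y)$, we find for $v=m$ and for $v=\mu$
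$$\|v\|\le10^{15},\qquad\|v'\|\le10^{38},\qquad\|v''\|\le10^{61}.$$
Consequently
\begin{equation}\label{rough}
|F'|\le10^{41},\qquad|T''|\le10^{64}.
\end{equation}
Since $c_3>c_1$, we have $\alpha_1-\alpha_3\ge2$. So (\ref{abel}) gives $m_j(0)\ge8/k^2$, and $m(\xi)$ is positive for $|\xi|\le\xi_0$.

\step{2) The segment $\xi=0$.} Put $\eps=(y-1)/(y+1)\in[0,1/10]$. Then
$$\cos^2\theta+y^2\sin^2\theta=(1-\eps)^{-2}\,|1-\eps e^{2i\theta}|^2,\qquad
|1-\eps e^{2i\theta}|^{-3}=\sum_{l\in\mathbb Z}b_{|l|}e^{2il\theta}.$$
Here $b_l=\sum_{j\ge0}a_ja_{j+l}\eps^{2j+l}$, where $\sum a_jz^j=(1-z)^{-3/2}$. As $a_{j+1}\le\frac32a_j$, we have $0\le b_{l+1}\le0.15\,b_l$; also $1\le b_0<1.03$. It follows that
\begin{align}
\frac{f_j(y)}{\sin^2\theta_j}&=(1-\eps)^3\sum_{l\ge0}(b_l+b_{l+1})\cos(2l+1)\theta_j,\label{s1}\\
\frac{y^3}{(x_j^2+y^2)^{3/2}\sin^2\theta_j}&=(1+\eps)^3\sum_{l\ge0}(b_l-b_{l+1})\sin(2l+1)\theta_j.\label{s2}
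\end{align}
In each series the terms with $l\ge236$ contribute less than $10^{-190}$. Define
$$u^*=(1-\eps)^3\sum_{l=0}^{235}\frac{b_l+b_{l+1}}{c_{2l+1}}\sin(2l+1)\theta,\qquad
\mu_j^*=\frac{u^*_j}{\sin^2\theta_j}.$$
By (\ref{conv}), (\ref{diag}) and (\ref{s1}), $\mu^*$ solves (\ref{chain}) up to an error $10^{-190}$. The series (\ref{s1}) has the value $1$ at $\theta=0$, so $\sum\mu_j^*$ equals $1$ up to the same error. Hence
\begin{equation}\label{Tsmall}
\|\mu(0,y)-\mu^*\|\le10^{-178},\qquad|T(0,y)|\le10^{-170}.
\end{equation}

By (\ref{cp}), $c_{p+2}\ge c_p/2$ for $p\le k-4$. So each coefficient of $u^*$ is at most $0.3$ times the preceding one. Abel summation gives $u_j^*\ge0.7\cdot0.9^3\sin\theta_j/c_1>10^{-6}$. Therefore {\em all the charges $\mu_j(0,y)$ are positive}.

By (\ref{s2}) and orthogonality, up to an error $10^{-170}$,
$$F(0,y)+\frac18=\frac{(1-\eps^2)^3}{8h_{473}}\sum_{l=0}^{235}(b_l^2-b_{l+1}^2)\frac{c_1}{c_{2l+1}},$$
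and all terms of the sum are nonnegative. For $y=11/9$, that is $\eps=1/10$, the series for $b_l$ give
$$b_0>1.0228,\qquad0.1528<b_1<0.1529,\qquad b_2<0.0191.$$
Keeping only $l=0$ and $l=1$, we find
$$(1-\eps^2)^3\big(b_0^2-b_1^2+0.42\,(b_1^2-b_2^2)\big)>1.0017.$$
Together with (\ref{values}) and Lemma \ref{ly1}, this yields
\begin{equation}\label{Fsign}
F(0,1)<-10^{-5},\qquad F(0,11/9)>10^{-4}.
\end{equation}

\step{3) The derivative of $T$.} Let $s=236$ and $\xi=0$. Apply (\ref{alt}) to $K\mu'=f'-K'\mu$. The two moving bodies contribute equally to the alternating sum, so that
$$-\frac{T'}2=\frac1{\sin^2\theta_s}\bigg(\frac{y^2-2x_s^2}{(x_s^2+y^2)^{5/2}}+\sum_{j\ne s}\frac{2\mu_j}{|x_j-x_s|^3}\bigg)
-2\mu_s\sum_{j\ne s}\frac{(-1)^j}{\sin^2\theta_j\,|x_j-x_s|^3}.$$
The terms of the last sum have absolute values $\sin\theta_j\sin^3\theta_s/|\sin(\theta_j-\theta_s)|^3$, which decrease as $j$ moves away from $s$ on either side. On each side the first term is negative, so the sum is negative. The charges are positive, and $x_s<0.004$. The right-hand side therefore exceeds $(y^2-2x_s^2)(x_s^2+y^2)^{-5/2}>1/2$. Thus $T'(0,y)<-1$.

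With (\ref{rough}) and (\ref{Tsmall}), this gives $T(\xi_0,y)<0<T(-\xi_0,y)$. By (\ref{rough}), the signs in (\ref{Fsign}) persist for $|\xi|\le\xi_0$. The family is transverse, and Proposition \ref{pframe} gives $N=478$.

\step{4) Longer chains.} Given a transverse family with odd $k$, add to its chains two bodies at $\pm\Lambda$, and let $\Lambda\to\infty$.

For the masses, write the total mass of the new pair as $X\Lambda^3$. The equations converge to $X/8=1$ and $Km=(1+2X)x$. So the new chains are positive, the old masses being multiplied by $17$ in the limit.

For the charges, let $e$ be the total charge of the new pair, and multiply its equation by $\Lambda^2$. The equations converge to (\ref{chain}) and $T+e/8=0$. This system is triangular and invertible, so the new chains are regular. The new functions $T$ and $F$ converge uniformly to $-7T$ and $F$.

For large $\Lambda$ the new family is therefore transverse, and its chains have two more bodies. Induction and Proposition \ref{pframe} finish the proof. \qed

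\head{THE CASES $N=475$ AND $N=477$}

These two values are given by the shifted polygons of \cite[Proposition 5]{BCS}. There the positivity of the masses is checked numerically. The following proof completes that of Theorem \ref{t1}.

\begin{prop}\label{ppoly}
For $n=237$ and $n=238$, there is a really perverse central configuration made of a central body and two regular $n$-gons shifted by $\pi/n$.
\end{prop}

\noindent{\bf Proof.} Let the polygons have radii $x\le1$ and $1$, and total masses $m_1$ and $m_2$. Write $h=h_n$. The equations are
$$m_0+hm_1+H_1m_2=x^3,\qquad m_0+H_2m_1+hm_2=1,$$
where $H_1$ and $H_2$ are the means, over the odd multiples $\psi$ of $\pi/n$ in $(0,2\pi)$, of
$$\frac{x^2(x-\cos\psi)}{\rho^3}\quad\text{and}\quad\frac{1-x\cos\psi}{\rho^3},\qquad\rho^2=1+x^2-2x\cos\psi.$$
A neutral vector exists if $\Delta=(1-h)^2-(H_1-1)(H_2-1)$ vanishes.

At $x=1$ we have $H_1=H_2=2h_{2n}-h$. By (\ref{watson}), this number is less than $1.2$, while $h<0.9$ and $h_{2n}>1$. Hence $H_1-1>1-h>0$ and $\Delta(1)<0$.

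Since $2x(x-\cos\psi)\le\rho^2$, each term in $H_1$ is at most $x/(2\rho)\le1/(4\sin\frac\psi2)$, its value at $x=1$. At $x=0.97$, the two terms with $\cos\psi=\cos(\pi/n)$ are less than $-700$. So $H_1(0.97)<0$.

Thus $H_1=1$ somewhere in $(0.97,1)$, and there $\Delta>0$. Let $x$ be the largest zero of $\Delta$ in this interval. On $[x,1]$ the product $(H_1-1)(H_2-1)$ is positive, so $H_1>1$ and $H_2>1$. With $m_2=0$ we get
$$m_1=\frac{1-x^3}{H_2-h}>0,\qquad m_0=\frac{x^3H_2-h}{H_2-h}>0,$$
because $0.97^3>0.9$. A small $m_2>0$ then makes all the masses positive. \qed

\begin{rema}\label{r474}
The neutral vector satisfies $(1-h)\mu_1=(H_1-1)\mu_2$. So $\mu_1$ and $\mu_2$ have the same sign, and $\mu_0=-\mu_1-\mu_2\ne0$. If one of the two systems of masses has $m_0=0$, the other does not. This is why we count $475$ bodies for $n=237$.
\end{rema}

\head{THE CASE OF AT MOST FIVE BODIES}

Theorem \ref{t3} is a consequence of the following static result.

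\begin{prop}\label{pfive}
No configuration of at most five distinct points carries a neutral vector.
\end{prop}

\noindent{\bf Proof.} Suppose that $\mu$ is neutral. After deleting points, we may assume that no $\mu_i$ vanishes.

For $x_1<\dots<x_N$, consider the antisymmetric matrix with entries $(x_j-x_i)^{-2}$ above the diagonal. It is invertible if $N$ is even. If $N$ is odd, it becomes invertible when bordered antisymmetrically by a row of ones. This was proved by Albouy and Moeckel \cite{AM} for $N\le6$, and by Johnson \cite{J}, without computer, for all $N$. It excludes collinear configurations.

As in Dziobek's theory (see \cite{L} for a general account), consider the space
$$Z=\Big\{z:\ \sum z_j=0,\ \sum z_jq_j=0\Big\},$$
which contains $\mu$. Put $s_{ij}=r_{ij}^{-3}$ for $i\ne j$, and define $s_{ii}$ by $\sum_j\mu_js_{ij}=0$. By (\ref{neutral}), $(\mu_js_{ij})_j\in Z$ for each $i$.

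If $\dim Z=1$, all the distances are equal. The points are then affinely independent, which is absurd. There remains the case of five points spanning a plane. Then $Z$ has a basis $(\mu_j)$, $(\mu_jt_j)$. The symmetric matrix $(s_{ij})$ has its rows in the span of $(1)$ and $(t_j)$, so that
\begin{equation}\label{bil}
s_{ij}=a+b(t_i+t_j)+c\,t_it_j .
\end{equation}

\step{1) The number $D=b^2-ac$ is positive.} Otherwise the bilinear form in (\ref{bil}) is semidefinite. It cannot be negative semidefinite, since five vectors of a Euclidean plane cannot have pairwise negative products. If it is positive semidefinite, then $\mu_i\mu_js_{ij}=z_iz_j+w_iw_j$ with $z,w\in Z$, and
$$-\sum_i\mu_i^2=\sum_{i\ne j}\mu_i\mu_j=\sum_{i,j}(z_iz_j+w_iw_j)\,r_{ij}^3.$$
But the kernel $r^3$ is nonnegative on $Z$, a classical fact. Indeed, $r^3$ is a positive multiple of $\int_0^\infty(e^{-\lambda r^2}-1+\lambda r^2)\lambda^{-5/2}d\lambda$, the Gaussian kernel is positive definite, and the kernels $1$ and $r^2$ vanish on $Z$. This is a contradiction.

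\step{2) The distances are ordered.} Let $\sigma_i=b+ct_i$. Then
$$s_{ij}-s_{ik}=\sigma_i(t_j-t_k),\qquad\sigma_i\sigma_j=D+cs_{ij}.$$
We claim that at least four of the $\sigma_i$ have the same strict sign. If $c\ge0$, all five do.

Let $c<0$ and $\ell^{-3}=D/|c|$, so that $\sigma_i\sigma_j$ has the sign of $r_{ij}-\ell$. If the claim fails, the points split into a pair and a triple, with distances $\ge\ell$ inside each group and $\le\ell$ between the groups. Put the pair at $(\pm\delta,0)$, where $2\delta\ge\ell$. Two points of the triple lie in the same closed half-plane, say $(x,y)$ and $(x',y')$ with $0\le y'\le y$. We have $|x'|\le\ell-\delta\le\delta$, and $|x'|=\delta$ would put $(x',y')$ on a point of the pair. Their squared distance is therefore less than $(|x|+\delta)^2+y^2\le\ell^2$. This contradiction proves the claim.

Changing $t$ into $-t$ if necessary, and relabelling, we may assume that $t_1\le\dots\le t_5$ and $\sigma_2,\dots,\sigma_5<0$. Thus
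\begin{equation}\label{mono}
\text{for each $i\ge2$, the distance $r_{ij}$ is a nondecreasing function of $j\ne i$.}
\end{equation}

\step{3) The points $q_2,\dots,q_5$ form a convex quadrilateral with diagonals $q_2q_3$ and $q_4q_5$.} Let $j\ge2$. By (\ref{mono}), every point other than $q_j$ is at least as close to $q_1$ as to $q_j$. So a line separates $q_j$ strictly from the other points, and the quadrilateral is strictly convex.

From (\ref{bil}), $s_{ik}s_{jl}-s_{il}s_{jk}=-D(t_j-t_i)(t_l-t_k)$. Hence
$$r_{23}r_{45}\ge r_{24}r_{35}\ge r_{25}r_{34}.$$
By (\ref{mono}), $r_{45}\ge r_{24},r_{35}$ and $r_{35}\ge r_{25},r_{34}$. If positive numbers satisfy $UV\ge U'V'$ and $U\ge U',V'$, then $U+V\ge U'+V'$. Therefore
$$r_{23}+r_{45}\ge r_{24}+r_{35}\ge r_{25}+r_{34}.$$
Of these three sums, that of the diagonals is strictly the largest. This proves the assertion.

\step{4) The contradiction.} Scale so that $r_{23}=1$. Write $\{i,j\}=\{2,3\}$ with $r_{1i}\le r_{1j}$. We can choose coordinates and write $\{k,l\}=\{4,5\}$ so that
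$$q_i=(0,0),\quad q_j=(1,0),\quad q_1=(\alpha,\beta),\quad q_k=(x,-y),\quad q_l=(x',y'),$$
with $\beta\ge0$ and $y,y'>0$. Since $r_{1i}\le r_{1j}\le1$, we have $0<\alpha\le1/2$. By (\ref{mono}), each of $q_k,q_l$ is at distance at least $1$ from $q_i$ and $q_j$, and is at least as close to $q_1$ as to either of them.

Let $\rho=r_{k1}^2$. From $\rho\le r_{ki}^2,r_{kj}^2$ we get $|x-\alpha|\le|x|,|1-x|$, so that $0<x<1$. Consequently
$$y\ge\sqrt3/2,\qquad 3/4\le\rho\le y^2+1/4.$$
The identity
$$(1-\alpha)r_{ki}^2+\alpha r_{kj}^2=\rho-2y\beta-\beta^2+\alpha(1-\alpha)$$
then gives
$$\beta\le\alpha(1-\alpha)/\sqrt3,\qquad r_{kj}^2\le\rho+1.$$

From $r_{l1}\le r_{li}$ we get $x'\ge-y'\beta/\alpha\ge-y'/\sqrt3$. In the same way $1-x'\ge-y'/\sqrt3$. Since $r_{li},r_{lj}\ge1$, it follows that $y'\ge\sqrt3/2$, whether or not $x'\in[0,1]$. Hence
$$r_{kl}^2\ge(y+\sqrt3/2)^2\ge y^2+9/4\ge\rho+2.$$

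The function $G(\rho)=\rho^{-3/2}-(\rho+1)^{-3/2}=\frac32\int_0^1(\rho+t)^{-5/2}dt$ is log-convex. So $G(\rho+1)/G(\rho)\ge G(7/4)/G(3/4)>0.19$, and
$$0\le\frac{s_{k1}-s_{kj}}{s_{k1}-s_{kl}}\le\frac{G(\rho)}{G(\rho)+G(\rho+1)}<0.85.$$
In particular $t_l>t_1$. On the other hand $r_{1i}^2\le\frac14+\frac1{48}$, so $r_{1i}^3<0.15$ and
$$\frac{s_{i1}-s_{ij}}{s_{i1}-s_{il}}>\frac{s_{i1}-1}{s_{i1}}=1-r_{1i}^3>0.85.$$
By (\ref{bil}), both quotients equal $(t_j-t_1)/(t_l-t_1)$. This is impossible. \qed

\end{document}
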